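# Which spectral curves have a Harer–Zagier recursion?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudhuri and Do conjectured that topological recursion on any rational spectral curve yields 1-point invariants satisfying a linear recursion of Harer–Zagier type. We disprove this: the conjecture fails for the nodal cubic, for every non-Gaussian one-cut polynomial matrix model, and for a very general curve of each bidegree at least (2,2). We show that a recursion exists if and only if the quantum curve is algebraic in ħ, and that this holds for embedded curves of every degree. In degree two we obtain a complete list: the hypergeometric curves and one sporadic nodal curve.

## 1. Introduction

### 1.1 The problem and previous results

Numbers $n_g(d)$ satisfy a *1-point recursion* if there are polynomials $p_{ij}$, not all zero, such that
$$\sum_{i=0}^{I}\sum_{j=0}^{J}p_{ij}(d)\,n_{g-i}(d-j)=0\tag{1}$$
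whenever all terms are defined. The prototype is the Harer–Zagier recursion for one-face maps [HZ]. Analogues are known for the Laguerre and Jacobi ensembles [HT, Le] and for dessins d'enfant [DN].

The most general result I know is due to Chaudhuri and Do [CD]. They proved (1) for weighted Hurwitz numbers with a rational weight function and finitely many nonzero parameters. They asked how large the class of problems with such recursions is, and whether it is related to quantum curves. They conjectured that it contains the topological recursion of every rational spectral curve. To my knowledge the conjecture has remained open.

### 1.2 Setting

A *rational spectral curve* is a pair $x,y\in\mathbb C(z)$ with $\mathbb C(x,y)=\mathbb C(z)$ and $r=\deg x\ge2$. Put $\omega=y\,dx$. Near a simple ramification point $a$ of $x:\mathbb P^1\to\mathbb P^1$, let $\sigma$ be the local involution and put $\eta=\omega-\sigma^*\omega$. We call $a$ an *Airy point* if $\operatorname{ord}_a\eta=2$, and a *Bessel point* if $\operatorname{ord}_a\eta=0$.

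Fix a set $\mathcal A$ of Airy and Bessel points. Topological recursion [EO, CN] starts from $\omega_{0,1}=\omega$ and $\omega_{0,2}=B=dz_1dz_2/(z_1-z_2)^2$. It defines symmetric differentials by
$$\omega_{g,n+1}(z,I)=\sum_{a\in\mathcal A}\mathcal P_a\left[\frac{\omega_{g-1,n+2}(z,I,\sigma z)+\sum'\omega_{g_1,|I_1|+1}(z,I_1)\,\omega_{g_2,|I_2|+1}(\sigma z,I_2)}{\eta(z)}\right].\tag{2}$$
Here $\mathcal P_a$ is the principal part at $a$. The inner sum runs over $g_1+g_2=g$ and $I_1\sqcup I_2=I$, omitting terms containing $\omega_{0,1}$.

Ramification points where $\eta$ has a pole would contribute zero. The curve is *standard* if $\mathcal A$ contains every other simple ramification point. As in [BoE], this includes double poles of $x$. Put
$$W=\sum_{g\ge0}\hbar^{2g-1}\,\omega_{g,1}/dx .$$

The invariants $n_g(d)$ are the coefficients of $x^{d-1}dx$ in $\omega_{g,1}$ at a simple zero of $x$. By [CD, Lemma 4.1], they satisfy (1) if and only if $W$ is *holonomic*, meaning that it is killed by a nonzero operator in $\mathbb C[\hbar,x][\partial_x]$. (The initial values of $g$ and $d$ omitted in (1) contribute only algebraic functions and polynomials in $x$.) We then say that the curve *has a 1-point recursion*. This does not depend on the expansion point, or on whether $x$ or $z$ is used as the variable.

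### 1.3 Results

In Section 2 we attach to each curve its quantum curve, in the form of an $r\times r$ system $\hbar\,\partial_x\Psi=L\Psi$. The entries of $L$ lie in $\mathbb C[[\hbar]]\otimes\mathbb C(x)$, and $L$ is unique up to conjugation by a matrix independent of $x$.

**Theorem A.** *For any rational spectral curve, $W$ satisfies a linear differential equation of order at most $r^2$ over $\mathbb C[[\hbar^2]][x]$. Moreover, the following are equivalent.*

- *(a) The curve has a 1-point recursion.*
- *(b) $L$ can be chosen with coefficients algebraic over $\mathbb C(\hbar)$.*
- *(c) For every $n$, the series $\sum_g\hbar^{2g-2+n}\omega_{g,n}/(dx_1\cdots dx_n)$ is D-finite over $\mathbb C(\hbar)$.*

The first assertion says that the conjecture becomes true if $I=\infty$ is allowed in (1), with $n_g=0$ for $g<0$.

Let $t$ be a local coordinate at $b\in\mathbb P^1$ and let $z_1,\dots,z_r$ be the branches of $x^{-1}$ there. For $i\ne j$, let $\nu_{ij}$ be the order of the Puiseux series $(\omega(z_i)-\omega(z_j))/dt$. Call the curve *embedded* if, for all $b$ and all $i\neq j$:

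- $\nu_{ij}\le0$, unless $z_i,z_j$ are the two branches at an Airy point;
- $\nu_{ij}<0$ if $z_i$ passes through a Bessel point;
- $\nu_{ij}\le-1$ if $z_i$ passes through a ramification point outside $\mathcal A$.

Where $x$ and $y$ are finite, the first condition says that the plane curve has no singular point.

**Theorem B.** *Every embedded curve has a 1-point recursion.*

This applies in every degree and requires no Schur function expansion.

**Theorem C.** *Consider a standard curve with $\deg x=2$ and $\mathcal A\ne\emptyset$. It has a 1-point recursion if and only if, up to Möbius changes of $x$ and $z$ and adding to $\omega$ a form $f(x)dx$, it is $x=z^2$ with*
$$\omega=\frac{z^2\,dz}{q(z^2)}\quad(q\text{ a polynomial of degree}\le3)\qquad\text{or}\qquad \omega=c\;d\!\left(\frac{z^3}{1-z^2}\right)\quad(c\neq0).$$

The first family consists of the Gauss hypergeometric curve and its confluent limits [IKT]. The second curve, which we call *sporadic*, has a node. Theorem C has two immediate consequences.

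- The nodal cubic $x=z^2-1$, $y=z^3-z$ is a counterexample to the conjecture.
- For a non-critical one-cut matrix model with polynomial potential of degree at least 3, $\eta$ has exactly two poles and has zeros outside $\mathcal A$. So the Gaussian is the only polynomial potential with a Harer–Zagier recursion.

**Theorem D.** *Let $r,r'\ge2$. Outside a countable union of proper subvarieties, a pair $(x,y)$ of rational functions of degrees $(r,r')$ has no 1-point recursion. Here $\mathcal A$ consists of all ramification points.*

The bound is sharp, since a general curve with $\deg y=1$ is embedded. For $r\ge3$ I do not list the exceptional nodal curves explicitly.

**Credit for methods.** Lax matrices and determinantal formulas for topological recursion are known under various hypotheses [BeE, BEM, EGMO, ABDKS]. Section 2 gives a self-contained version with the local information we need. It borrows the Airy parametrices of [DKMVZ] and the insertion operator of [BeE]. The index count in Section 4 is in the spirit of [Hi]. Section 5 uses the Borel-plane integral equation of exact WKB analysis (see [Ni]) and the maximum-principle argument from the theory of overstability (see [FS]).

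## 2. The quantum curve

### 2.1 A frame

Write $x=P/Q$ in lowest terms and put
$$v(z)=(P'Q-PQ')^{-1/2}(1,z,\dots,z^{r-1})^T.$$
Möbius changes of $x$ or $z$ multiply $v$ by a constant matrix, so points at infinity need no separate treatment. Let $V$ be the matrix with columns $v(z_j)$. The Bezoutian of $P$ and $Q$ is a constant symmetric matrix $J$ with
$$v(w)^TJv(z)=\frac{x(z)-x(w)}{(z-w)\sqrt{x'(z)x'(w)}}.$$
Hence $V^TJV=1$. It follows that $\det V$ is constant and $V^{-1}dV$ has zero diagonal. Moreover $VE_jV^{-1}=M_0(z_j)$, where $E_j$ is the $j$th diagonal matrix unit and $M_0=vv^TJ$ is rational in $z$.

Let $p\in x^{-1}(b)$ have ramification index $e$. Choose a coordinate $\zeta$ at $p$ such that $\zeta^e$ is a coordinate at $b$. Let $V_p$ be the $e\times e$ matrix whose columns are the values of $\zeta^{-(e-1)/2}(1,\zeta,\dots,\zeta^{e-1})^T$ on the $e$ branches. Expanding $\zeta^{(e-1)/2}v$ in the basis $1,\dots,\zeta^{e-1}$ of $\mathcal O_p$ over $\mathcal O_b$ gives
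$$V=C_b\bigoplus_{p\in x^{-1}(b)}V_p.\tag{3}$$
Here $C_b$ is holomorphic at $b$, and it is invertible because its determinant is a nonzero constant.

### 2.2 Local models and gluing

Let $S=\operatorname{diag}(S_j)$, where $S_j=\int^{z_j}\omega$. We use the same letter for its blocks. For $p\notin\mathcal A$, put $\Psi_p=V_pe^{S/\hbar}$ and $\Gamma_p=1$.

For $a\in\mathcal A$, choose $\zeta$ with $\eta=4\zeta^{m-1}d\zeta$, where $m=3$ at an Airy point and $m=1$ at a Bessel point. Write $\tau=\zeta^2$ and $\omega=\omega^++\eta/2$. The model equation is
$$\hbar\,d\Psi_a=(\omega^++\Theta)\Psi_a,\qquad \Theta=\tau^{(m-3)/2}\begin{pmatrix}0&1\\ \tau&0\end{pmatrix}d\tau .$$
Rescale the columns of $V_a$ by constants to $\zeta^{-1/2}(1,\pm\zeta)^T$, and put $A=\int_a\eta$. Then $\psi=V_a^{-1}\Psi_a$ satisfies
$$d\psi=\Big(\frac{dS}{\hbar}+\Pi\,\frac{dA}{2mA}\Big)\psi,\qquad \Pi=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{4}$$
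This has a unique formal solution $\gamma(\hbar/A)e^{S/\hbar}$, where $\gamma$ is a matrix power series with $\gamma(0)=1$. By uniqueness, $\gamma(-w)=\Pi\gamma(w)\Pi$. We take $\Psi_a=\Gamma_aV_ae^{S/\hbar}$, where $\Gamma_a=V_a\gamma V_a^{-1}=1+O(\hbar)$ has coefficients in $\mathbb C[\tau^{\pm1}]$.

**Definition.** A *wave matrix* is an expression $\Psi=\Gamma Ve^{S/\hbar}$, with $\Gamma\in1+\hbar\operatorname{Mat}_r(\mathbb C(x))[[\hbar]]$, such that at every $b\in\mathbb P^1$
$$\Psi=H_b\bigoplus_{p\in x^{-1}(b)}\Psi_p,\qquad H_b\in GL_r(\mathcal O_b[[\hbar]]).\tag{5}$$

Condition (5) says that $\Gamma C_b\bigoplus\Gamma_p^{-1}$ is regular at $b$. This prescribes the principal part of each coefficient of $\Gamma$ in terms of the earlier ones, and prescribes zero when $b\notin x(\mathcal A)$. So a wave matrix exists, and it is unique up to a left factor in $1+\hbar\operatorname{Mat}_r(\mathbb C[[\hbar]])$.

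Put $L=\hbar\,\Psi'\Psi^{-1}$. By (5), near $b$ it is a regular gauge transform of a matrix that is linear in $\hbar$. Its poles are therefore bounded by a fixed divisor, so its entries lie in $\mathbb C[[\hbar]]\otimes\mathbb C(x)$. Its leading term is $L_0=V\operatorname{diag}(y(z_j))V^{-1}$.

Put $M(z)=\Gamma M_0(z)\Gamma^{-1}$. Then $M(z_j)=\Psi E_j\Psi^{-1}$, so $\hbar\,\partial_xM=[L,M]$.

**Proposition 1.** *We have $\hbar W=\operatorname{tr}(LM)$. For $n\ge2$, the series in Theorem A(c) is a $\mathbb C(x_1,\dots,x_n)$-linear combination of traces of products of $M(z_1),\dots,M(z_n)$.*

*Proof.* Take generic points $w_1,\dots,w_n$, put $x_k=x(w_k)$, and let $\epsilon_k$ be commuting variables with $\epsilon_k^2=0$. Starting from $\Psi^{(0)}=\Psi$, define
$$\Psi^{(k)}=\Big(1-\epsilon_k\frac{M^{(k-1)}(w_k)}{x-x_k}\Big)\Psi^{(k-1)},\qquad M^{(k)}(z_j)=\Psi^{(k)}E_j(\Psi^{(k)})^{-1}.$$
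Let $f_k(z)=-1/(x'(w_k)(z-w_k))$, regarded as a diagonal matrix. Then
$$\Psi^{(k)}=\Gamma^{(k)}V\exp\Big(S/\hbar+\sum_{i\le k}\epsilon_if_i\Big),\qquad \Gamma^{(k)}=\Big(1-\epsilon_k\frac{M^{(k-1)}(w_k)}{x-x_k}\Big)\Gamma^{(k-1)}(1-\epsilon_kVf_kV^{-1}).\tag{6}$$
By (3), the only pole of $Vf_kV^{-1}$ is at $x_k$, with residue $-M_0(w_k)$. The two poles in (6) therefore cancel, and $\Gamma^{(k)}$ is regular outside $x(\mathcal A)$.

Put $Y=(\Psi^{(n)})^{-1}d\Psi^{(n)}$ and write $Y_{jj}=\omega(z_j)/\hbar+\Omega(z_j)$. Then $\Omega$ is a power series in $\hbar$ whose coefficients are rational 1-forms. For an ordered sublist $I$ of the $w_k$, let $\Omega(z;I)$ be the coefficient of $\prod_{I}\epsilon_k$, multiplied by $\prod_Idx_k$.

Appending one more point $w$ changes $\Omega(z)$ by
$$\epsilon\,\frac{\operatorname{tr}\big(M^{(n)}(z)M^{(n)}(w)\big)\,dx}{(x-x(w))^2}.\tag{7}$$
Label the branches $z,\sigma z$ by $1,2$. Letting $w\to\sigma z$ in (7) shows that $-Y_{12}Y_{21}$ is the generating series of the forms $\Omega(z;I,\sigma z)$.

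*Poles outside $\mathcal A$.* At $b\notin\{x_k\}$, the matrix $\Psi^{(n)}$ still has the form (5). The block of $Y$ at $p$ is thus $\Psi_p^{-1}d\Psi_p+\Psi_p^{-1}h\Psi_p$, where $h$ is a matrix of 1-forms holomorphic at $b$. We have $h=O(\zeta^{e-1})d\zeta$ and $V_p^{\pm1}=O(\zeta^{-(e-1)/2})$, and $V_p^{-1}dV_p$ has zero diagonal. So $\Omega$ is regular at $p$ if $p\notin\mathcal A$. Over the points $x_k$, formula (6) shows that $\Omega-\sum\epsilon_kdf_k$ is regular. Note that $df_k=B(z,w_k)/dx_k$.

*Poles at $a\in\mathcal A$.* The block of $Y-\omega^+/\hbar$ at $a$ is conjugate to $\Theta/\hbar+h$. Taking the trace shows that $\Omega(z)+\Omega(\sigma z)$ is regular. Taking the determinant, and using $\det\Theta=-\eta^2/4$, gives
$$\frac{\Omega(z)-\Omega(\sigma z)}2=\hbar\,\frac{\Omega(z)\Omega(\sigma z)-Y_{12}Y_{21}}{\eta}+\frac{\operatorname{tr}(\Theta h)-\hbar\det h}{\eta}.$$
The last term is regular, because $\Theta=O(\zeta^{m-2})d\zeta$ and $h=O(\zeta)d\zeta$.

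A rational 1-form is the sum of its principal parts. Hence
$$\Omega(z;I)=\delta_{|I|,1}B+\hbar\sum_{a\in\mathcal A}\mathcal P_a\left[\frac{\Omega(z;I,\sigma z)+\sum_{I_1\sqcup I_2=I}\Omega(z;I_1)\Omega(\sigma z;I_2)}{\eta}\right].$$
These equations determine all $\Omega(z;I)$ order by order in $\hbar$. By (2), they are solved by $\sum_g\hbar^{2g-1+|I|}\omega_{g,|I|+1}$ with $\omega_{0,1}$ omitted. The case $I=\emptyset$ and formula (7) give the two assertions. ∎

## 3. Proof of Theorem A

Let $K$ be the field of Puiseux series in $\hbar$, and let $K_0\subset K$ be the algebraic closure of $\mathbb C(\hbar)$. D-finiteness over $K_0$ and over $\mathbb C(\hbar)$ are equivalent, since only a finite extension is ever involved.

Let $E=K(x)^r$ with the connection $\partial_x-L/\hbar$. On $\operatorname{End}E$ the connection is $\nabla G=G'-[L,G]/\hbar$. Since $\nabla M=0$,
$$\partial_x\operatorname{tr}(GM)=\operatorname{tr}\big((\nabla G)M\big).\tag{8}$$
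By Proposition 1, any linear relation among $L,\nabla L,\dots,\nabla^{r^2}L$ gives a differential equation for $W$. There is such a relation over $\mathbb C[[\hbar]][x]$. As $W$ is odd in $\hbar$, the even and odd parts of the resulting operator each kill $W$. This proves the first assertion.

If (b) holds, the entries of $M$ solve a linear system over $K_0(x)$, so Proposition 1 gives (c). Clearly (c) implies (a). It remains to prove that (a) implies (b).

Let $\mathcal F$ be the field of Puiseux series in $\hbar$ over $\overline{\mathbb C(x)}$. In the frame $U=\Gamma V$, the module $E\otimes\mathcal F$ is a sum of lines with connections $\partial_x-y(z_j)/\hbar$. These lines are pairwise non-isomorphic, as one sees from the leading term of $\hbar g'=(y(z_i)-y(z_j))g$. The Galois group of $\overline{\mathbb C(x)}$ permutes them transitively.

It follows that $E$ is irreducible and that its horizontal endomorphisms are scalars. In characteristic zero, all tensor constructions on $E$ are then semisimple.

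At $b\in\mathbb P^1$, let $S_j^-$ be the part of $S_j$ consisting of negative powers of $t$ and $\log t$.

**Lemma 2.** *A horizontal $G\in\operatorname{Mat}_r(K((t)))$ has no pole. It relates the branches $i$ and $j$ only if $S_i^-=S_j^-$.*

*Proof.* By (5) there is a fundamental matrix $Te^{S^-/\hbar}$ such that the entries of $T^{\pm1}$ are Puiseux series in $t$, possibly with logarithms, of order $>-1/2$. For $p\notin\mathcal A$ this follows from the form of $V_p$. For $a\in\mathcal A$ it holds because $\Theta$ has at most a simple pole, with nilpotent residue.

The entries of $g=T^{-1}GT$ satisfy $\hbar\,dg_{ij}=g_{ij}\,d(S_i^--S_j^-)$. If $S_i^-=S_j^-$, then $g_{ij}$ is constant. Otherwise $g_{ij}=0$; here we use that $c/\hbar\notin\mathbb Q$ for $c\in\mathbb C^*$. So $G=TgT^{-1}$ has order $>-1$. ∎

Let $D$ be any derivation of $K$ over $K_0$, not necessarily continuous. It acts on coefficients in $K(x)$ and $K((t))$. An element of $K$ lies in $K_0$ if and only if every such $D$ kills it.

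For a differential module $N$ over $K(x)$, write $H^1(N)=N/\nabla N$. Applying $D$ to a connection matrix of $N$ defines a class $\kappa_D(N)\in H^1(\operatorname{End}N)$. This is independent of the basis, because a gauge transformation $g$ changes the representative by $\nabla(Dg\,g^{-1})$. It vanishes if $N$ is defined over $K_0(x)$.

**Lemma 3.** *The class $\kappa_D(E)$ is trivial over $K((t))$ at every point. If $\kappa_D(E)=0$ for all $D$, then (b) holds.*

*Proof.* The first claim is clear at regular points of $L$. At any $b\in\mathbb P^1(\mathbb C)$, the local models are killed by $D$, so (5) gives
$$DL=\hbar\nabla G_b,\qquad G_b=DH_b\,H_b^{-1}\in\operatorname{Mat}_r(K[[t]]).$$

Now suppose that $DL=\hbar\nabla G$ with $G$ rational. Each $G-G_b$ is horizontal, so $G$ has no poles by Lemma 2. Thus $G$ is constant and $DL=[G,L]$. Equivalently, the operator $D-G$ on $K^r$ commutes with every value $L(x_0)$, $x_0\in\mathbb C$.

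The characteristic polynomial of $L_0$ is irreducible. By Burnside's theorem, the values of $L_0$ generate $\operatorname{Mat}_r(\mathbb C)$. Choose $x_0$ such that $L_0(x_0)$ has distinct eigenvalues, and an eigenvector $e\in\mathbb C[[\hbar]]^r$ of $L(x_0)$ that is nonzero modulo $\hbar$. There are then products $w_1,\dots,w_r$ of values of $L$ such that $g=(w_1e,\dots,w_re)$ lies in $GL_r(\mathbb C[[\hbar]])$. These choices do not depend on $D$.

The eigenvalues of $L(x_0)$ are simple and are killed by $D$, so $(D-G)e=\lambda e$ for some $\lambda\in K$. Hence $Dg=(G+\lambda)g$ and $D(g^{-1}Lg)=0$. This holds for every $D$, so the wave matrix $g(0)g^{-1}\Psi$ satisfies (b). ∎

*Proof that (a) implies (b).* By (8), the map $G\mapsto\operatorname{tr}(GM(z_1))$ sends the submodule of $\operatorname{End}E$ generated by $L$ onto the module generated by $W$. Let $N$ be a complement to its kernel in that submodule.

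By (a), $N$ is a quotient of a module defined over $K_0(x)$. Simple modules over $K_0(x)$ stay simple over $K(x)$, because $K_0$ is algebraically closed. So the simple summands of $N$ are defined over $K_0(x)$, and $\kappa_D(N)=0$.

The class of $\operatorname{End}E$ is $\operatorname{ad}\kappa_D(E)$, and $N$ is a direct summand of $\operatorname{End}E$. Therefore $\kappa_D(E)$ is killed by the map on $H^1$ induced by
$$\operatorname{End}E\to\operatorname{Hom}(N,\operatorname{End}E),\qquad G\mapsto\operatorname{ad}G|_N.$$
The kernel of the displayed map is the centraliser $Z$ of $N$. By semisimplicity, $\kappa_D(E)$ lies in $H^1(Z)$, and it is locally trivial there.

Let $L_N$ be the component of $L$ in $N$. The diagonal entries of $U^{-1}L_NU$ are the distinct series $\hbar W(z_j)$. The diagonal matrices in the frame $U$ form an isotypic component of $\operatorname{End}E\otimes\mathcal F$, so $N\otimes\mathcal F$ contains the diagonal part of $L_N$. Hence every element of $Z$ is diagonal in this frame, with Galois conjugate entries.

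Taking the first entry embeds $Z$ in $\mathcal F$ as a finite field extension of $K(x)$, and turns $\nabla$ into $\partial_x$. This extension is unramified outside the poles of $L\,dx$, which are complex points. Finite covers with a given branch locus do not change under extension of algebraically closed fields of characteristic zero. So $Z=K\cdot Z_0$ with $Z_0$ finite over $\mathbb C(x)$.

The field $Z_0$ is fixed by the stabiliser of $z_1$, so it lies in $\mathbb C(z_1)$. By Lüroth's theorem, $Z$ is the function field of a rational curve. Our class is a differential on that curve with no residues, so it is exact. Lemma 3 now gives (b). ∎

## 4. Proof of Theorem B

We use the following form of Deligne's index formula ([BlE, §4], [Ar, §4]). Let $E$ be an irreducible connection of rank $r$ on a dense open subset of $\mathbb P^1$. The classes in $H^1_{dR}(\operatorname{End}E)$ that are trivial at every puncture form a space of dimension
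$$2-2r^2+\sum_b\big(r^2+\operatorname{irr}_b-h_b\big).\tag{9}$$
Here $\operatorname{irr}_b$ is the irregularity of $\operatorname{End}E$ at $b$, and $h_b$ is the dimension of its space of horizontal sections over $K((t))$. By Lemma 3, it suffices to show that (9) vanishes for an embedded curve.

Fix $b$ and group the branches into classes according to $S_j^-$. Two distinct branches lie in different classes exactly when $\nu_{ij}\le-1$. We compute $r^2+\operatorname{irr}_b-h_b$ using Lemma 2.

*Pairs in different classes.* Each such ordered pair contributes $1$ to $r^2$ and $-\nu_{ij}-1$ to the irregularity. Its total contribution is $-\nu_{ij}$.

*Ramification points outside $\mathcal A$.* Each of the $e$ branches at such a point is alone in its class. A single-valued horizontal endomorphism is scalar on them. So the $e$ diagonal pairs contribute $e-1$.

*The remaining classes.* Suppose a class has $\mu$ branches and contains $\alpha$ Airy points and $\beta$ Bessel points. After a scalar twist, its local model is regular singular. Its monodromy is unipotent, with $\beta$ Jordan blocks of size two and all others of size one. The contribution is
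$$\mu^2-(\mu-\beta)^2-\beta^2=2\beta(\mu-\beta).$$
Inside the class, $\nu_{ij}=1/2$ for the $2\alpha$ ordered pairs at Airy points. Embeddedness forces $\nu_{ij}=-1/2$ for the $\mu^2-(\mu-2\beta)^2-2\beta$ ordered pairs involving a Bessel branch, and $\nu_{ij}=0$ for all other pairs. So the contribution equals $\alpha+\beta-\sum\nu_{ij}$.

Altogether,
$$r^2+\operatorname{irr}_b-h_b=\sum_{p\in x^{-1}(b)}(e_p-1)-\sum_{i\ne j}\nu_{ij}.$$
Now sum over $b$. The first term gives $2r-2$ by Riemann–Hurwitz. The second gives $2r(r-1)$, because $\prod_{i\ne j}(\omega(z_i)-\omega(z_j))$ is a meromorphic section of the $r(r-1)$-th power of the canonical bundle of $\mathbb P^1$. The total is $2r^2-2$, so (9) vanishes. ∎

## 5. Degree two: singularities in the Borel plane

In Sections 5 and 6 the curve is as in Theorem C. We normalise it so that $x=z^2$, $\sigma z=-z$ and $\omega=\eta/2$, and we take
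$$V=z^{-1/2}\begin{pmatrix}1&1\\ z&-z\end{pmatrix}.$$
A *node* is a zero of $\eta$ outside $\mathcal A$.

### 5.1 The listed curves have recursions

There are no nodes exactly when $z^2dz/\eta$ is a polynomial in $z^2$ of degree at most 3. These curves are embedded, so Theorem B applies.

For the sporadic curve, $\mathcal A=\{0\}$ and $A=2cz^3/(1-z^2)$ is a global rational function. Put $\Gamma=V\gamma(\hbar/A)V^{-1}$, with $\gamma$ from (4). Its coefficients are rational in $x$ and regular on $\mathbb C^*$. They are also regular at $\infty$, because $1/A=O(1/z)$ and conjugation by $V$ costs at most one factor of $z$. Condition (5) holds at $0$ with $H_0=C_0$.

So $\Gamma Ve^{S/\hbar}$ is a wave matrix. By (4), its $L$ is linear in $\hbar$, and Theorem A applies.

### 5.2 A necessary condition

Let $X$ be the $z$-sphere with the poles of $\eta$ removed. It carries the complete flat metric $|\eta|$. Put $ds=-\eta$. A path is *straight in direction $\theta$* if $e^{-i\theta}ds$ is its length element. Straight paths may pass through zeros of $\eta$.

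At a point where $\eta$ has order $\mu$, the cone angle is $2\pi(\mu+1)$. In each direction, $\mu+1$ straight paths leave that point, spaced $2\pi$ apart.

**Proposition 4.** *Suppose the curve has a 1-point recursion. If one straight path from $p\in X\setminus\mathcal A$ first meets $\mathcal A$ after length $T$, at the point $a$, then so does every straight path from $p$ in the same direction.*

We prove this by locating the singularities of a Borel transform. By Theorem A we may assume that the coefficients of $L$ are algebraic, hence convergent, series in $\hbar$.

Put $\tilde\Gamma=V^{-1}\Gamma V$. Then $\psi=\tilde\Gamma e^{S/\hbar}$ satisfies $d\psi=(dS/\hbar+\beta)\psi$, where the matrix of 1-forms $\beta$ is holomorphic for $z\in X\setminus\mathcal A$ and small $\hbar$. Since $\tilde\Gamma=1+O(\hbar)$, the diagonal of $\beta$ is $O(\hbar)$. The ratio $u=\tilde\Gamma_{21}/\tilde\Gamma_{11}=\sum_{k\ge1}u_k\hbar^k$ satisfies
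$$du=u\,ds/\hbar+\beta_{21}+(\beta_{22}-\beta_{11})u-\beta_{12}u^2 .$$
The key point is that **every $u_k$ is holomorphic at the nodes**, because $\Gamma$ is regular outside $x(\mathcal A)$.

The Borel transform $\hat u(z,\xi)=\sum u_k\xi^{k-1}/(k-1)!$ satisfies
$$d_z\hat u-\partial_\xi\hat u\,ds=\mathcal N,\qquad \mathcal N=\phi_0+\phi_1*\hat u+\phi_2\,(\hat u*\hat u)+\phi_3*\hat u*\hat u .$$
Here $*$ is convolution in $\xi$. The 1-forms $\phi_i$ are holomorphic on $X\setminus\mathcal A$ and entire in $\xi$, and $\phi_2$ does not depend on $\xi$.

Near a point $s_0$ where $ds\neq0$, the equation becomes
$$\hat u(s,\xi)=u_1(s+\xi)-\int_0^\xi(\mathcal N/ds)(s+\tau,\xi-\tau)\,d\tau.$$
This is a contraction on a small domain $|s-s_0|+|\xi|<\varepsilon$. So $u$ is *Gevrey*, meaning $|u_k|\le C^{k+1}k!$, locally uniformly away from the nodes. The maximum principle extends this bound across the nodes. Thus $\hat u$ is holomorphic near $(X\setminus\mathcal A)\times\{0\}$.

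Multiplying $\eta$ by a constant only rescales $\hbar$, so we may assume that our direction is $\theta=0$. Along a straight path $c$ parametrised by length,
$$\hat u(c(t),\xi-t)=\hat u(c(t'),\xi-t')-\int_t^{t'}\mathcal N(c(\tau),\xi-\tau),\tag{10}$$
where the 1-form $\mathcal N$ is integrated along $c$. This identity involves no division by $ds$, so it remains valid through nodes.

**Lemma 5.** *Let $c:[0,T]\to X\setminus\mathcal A$ be straight. Then $\hat u(c(t),\cdot)$ continues analytically along $[0,T-t]$. The continuation is jointly continuous, and (10) holds for $t\le t'\le\xi\le T$.*

*Proof.* Choose $\varepsilon$ such that $\hat u$ is holomorphic near $c([0,T])\times\{|\xi|\le2\varepsilon\}$. Let $U_\ell$ be the rectangle $-\varepsilon<\operatorname{Re}\xi<\ell+\varepsilon$, $|\operatorname{Im}\xi|<\varepsilon$. Suppose that each $\hat u(c(t),\cdot)$ extends to $U_{\min(\ell,T-t)}$, with a common bound. This is true for $\ell=0$, and we show that it then holds for $\ell+\varepsilon/3$.

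Given $t_0$, put $t_1=\min(t_0+\varepsilon/3,T)$ and $\ell_1=\min(\ell,T-t_1)$. For $t\in[t_0,t_1]$, the translate $U_{\ell_1}+(t_1-t)$ is convex and contains $0$. If $\xi$ belongs to it, then $\xi/2\in U_{\ell_1}$. So in
$$(\hat u*\hat u)(\xi)=2\int_0^{\xi/2}\hat u(\xi')\,\hat u(\xi-\xi')\,d\xi'$$
we may regard the first factor as known.

Equation (10) with $t'=t_1$ is now a *linear* Volterra equation in $t$ for bounded holomorphic functions on these translates. Picard iteration solves it with a uniform bound. The solution continues $\hat u$, by uniqueness for the same equation on the discs of centre $t_1-t$ and radius $\varepsilon/2$. This completes the induction step.

Continuity follows from Vitali's theorem. Identity (10) follows by analytic continuation on short $t$-intervals, and then by concatenation. ∎

**Lemma 6.** *For each $a\in\mathcal A$ there is a constant $\lambda_a$ such that, for every $z\neq a$ close to $a$,*
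$$u_k(z)=(\lambda_a+o(1))\,(k-1)!\,A(z)^{-k}\qquad(k\to\infty).$$
*Moreover $\lambda_0>0$ and $\lambda_\infty<0$.*

*Proof.* First consider the model (4). Its ratio $u^0=\gamma_{21}/\gamma_{11}$ satisfies
$$\frac{du^0}{dA}=-\frac{u^0}{\hbar}+\frac{1-(u^0)^2}{2mA}.$$
Writing $u^0=\sum f_k(k-1)!(\hbar/A)^k$, we obtain
$$f_1=\frac1{2m},\qquad f_{k+1}=f_k-f_1\sum_{i+j=k}f_if_j\frac{(i-1)!(j-1)!}{k!}.$$
We have $\sum_{i,j\ge1}(i-1)!(j-1)!/(i+j)!=\pi^2/6$ and $f_1\le1/2$. By induction, the $f_k$ decrease to a limit $f_\infty\ge f_1(1-f_1^2\pi^2/6)>0$.

Next we compare $u$ with $u^0$. On a small circle around $a$, the series $u$ is Gevrey, and $d\log\tilde\Gamma_{11}=\beta_{11}+\beta_{12}u$. So the first column of $\tilde\Gamma$ is Gevrey there, up to a scalar factor in $1+\hbar\mathbb C[[\hbar]]$. The second column is obtained from the first by $z\mapsto-z$ and exchanging the entries. The same statements hold for the model.

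Hence, after removing a scalar factor, the matrix $H$ in (5) is Gevrey on the circle. By the maximum principle it is uniformly Gevrey on the disc.

Suppose $a=0$. Then $h=V^{-1}HV_a=1+O(\hbar)$, and $u=(h_{21}+h_{22}u^0)/(h_{11}+h_{12}u^0)$. Equivalently,
$$u-u^0=h_{21}+(h_{22}-1)u^0-(h_{11}-1+h_{12}u^0)\,u .$$
For $z$ close to $a$, the coefficients of $h$ are $o((k-1)!\,|A|^{-k})$. Also $\sum_{i+j=k}(i-1)!(j-1)!=O((k-2)!)$. Induction on $k$ therefore gives $u_k=O((k-1)!\,|A|^{-k})$. The right side then has coefficients $o((k-1)!\,|A|^{-k})$, so $\lambda_0=f_\infty$.

For $a=\infty$, put $w=1/z$. Then
$$V=\Pi\cdot w^{-1/2}\begin{pmatrix}1&1\\ w&-w\end{pmatrix}\cdot\operatorname{diag}(1,-1).$$
The same argument applies to $-u$, so $\lambda_\infty=-f_\infty$. ∎

*Proof of Proposition 4.* Let $c:[0,T]\to X$ be any straight path from $p$ that avoids $\mathcal A$ before time $T$. By Lemma 5, $\hat u(p,\cdot)$ continues along $[0,T)$. We claim that
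$$\lim_{v\downarrow0}v\,\hat u(p,T-v)=\begin{cases}\lambda_a&\text{if }c(T)=a\in\mathcal A,\\ 0&\text{if }c(T)\notin\mathcal A.\end{cases}\tag{11}$$
The left side does not depend on $c$, and the values $0,\lambda_0,\lambda_\infty$ are distinct. So (11) implies the proposition.

The second case follows from Lemma 5. In the first case, put $f(t,v)=\hat u(c(t),T-t-v)$ and fix $t_1$ close to $T$. Since $A(c(t_1))=T-t_1$, Lemma 6 and Abel's theorem give $vf(t_1,v)\to\lambda_a$.

For $v\le v_0=(T-t_1)/2$, put
$$\mathcal J(v)=\max_{t\le t_1}\int_0^{T-t-v}|\hat u(c(t),\xi)|\,d\xi .$$
The function $\hat u(c(t),\xi)$ is bounded for $t\le t_1$ and $0\le\xi\le(T-t)/2$. So every term of $\mathcal N$ is $O(1+\mathcal J(v))$, and (10) gives
$$|f(t,v)-f(t_1,v)|\le C(1+\mathcal J(v)).$$
Integrating, we get $\mathcal J(v)\le C'+C'\int_v^{v_0}(1/v'+\mathcal J(v'))\,dv'$. By Gronwall's inequality, $\mathcal J(v)=O(\log(1/v))$. Thus $vf(0,v)$ and $vf(t_1,v)$ have the same limit. ∎

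## 6. Degree two: the flat surface

Assume that the curve has a 1-point recursion and at least one node. We show that it is sporadic, which completes the proof of Theorem C.

A shortest path makes an angle of at least $\pi$ on both sides at each interior point. In particular, it has no corner at a regular point. We also use the following fact.

(†) *A shortest path that ends in $\mathcal A$, and meets $\mathcal A$ only there, is straight.*

To see this, suppose the part after an interior node is straight in direction $\theta$. By Proposition 4, each straight path leaving that node in direction $\theta$ also completes a shortest path. These paths are spaced $2\pi$ apart, and the incoming segment makes an angle at least $\pi$ with each of them. So it too has direction $\theta$, and (†) follows by induction.

**Step 1: two loops.** Choose a node $n$ and a point $a\in\mathcal A$ whose distance $R$ is minimal. We may assume that a shortest path from $n$ to $a$ has direction $0$.

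Let $\mu\ge1$ be the order of $\eta$ at $n$. By Proposition 4, all $\mu+1$ straight paths from $n$ in direction $0$ reach $a$ after length $R$. By minimality they contain no interior zeros, so they meet only at their endpoints. Hence $a$ is an Airy point, with cone angle $6\pi$, and $\mu\le2$.

Label the six horizontal rays at $a$ by $0,\dots,5$ in cyclic order, so that our paths arrive along even rays. The involution $\sigma$ adds 3 to the labels. The images of our paths start at $\sigma n\neq n$ and meet the original paths only at $a$.

If $\mu=2$, the Jordan curve through rays 0 and 2 would separate rays 1 and 3, although both lead to $\sigma n$. So $\mu=1$, and we may assume that the two paths use rays 0 and 2.

They bound an open disc $\Delta$ containing ray 1, with angle $2\pi$ at both $a$ and $n$. The disc $\sigma\Delta$ contains ray 4 and is disjoint from $\Delta$. Let $\Lambda=\partial\Delta\cup\partial(\sigma\Delta)$. This graph has vertices $a,n,\sigma n$ and four edges, all of which are shortest paths.

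The third face $\Delta_0$ of $\Lambda$ is simply connected. It has angle $2\pi$ at $n$ and at $\sigma n$, and two angles $\pi$ at $a$. It contains the other fixed point $a'$ of $\sigma$.

**Step 2: $a'$ is a pole of $\eta$.** Suppose instead that $a'\in\mathcal A$.

Consider a shortest path from $n$ to $a'$ that avoids $a$. By (†) it is straight, in some direction $\theta\neq0$. By Proposition 4, both departures from $n$ in direction $\theta$ give shortest paths to $a'$ avoiding $a$. One of them enters $\Delta$, and must leave through an interior point of an edge. Replacing its initial part by a piece of that edge gives a shortest path with a corner at a regular point. This is impossible.

So $\operatorname{dist}(n,a')=R+\operatorname{dist}(a,a')$, and the same holds for $\sigma n$. Every shortest path from $a$ to $a'$ therefore leaves at angle at least $\pi$ from rays 0, 2, 3 and 5. That is, it leaves along ray 1 or ray 4.

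Such a path enters $\Delta$ or $\sigma\Delta$, and so meets $\Lambda$ again. Replacing its initial part by a piece of an edge gives a shortest path leaving along ray 0, 2, 3 or 5. This is a contradiction, so $\mathcal A=\{a\}$.

**Step 3: there are no other nodes.** Otherwise, let $n'\notin\{n,\sigma n\}$ be a node closest to $a$. It lies in one of the three faces. By (†) and Proposition 4, two straight shortest paths to $a$ leave $n'$ along different rays, in the same direction $\theta$.

Each of them first meets $\Lambda$ at a vertex, since otherwise following the edge would create a corner. By the choice of $n'$, neither meets another zero before that vertex. So they arrive along two different rays in the same face.

A shortest path to $a$ that arrives at $n$ can be completed by an edge, so (†) forces $\theta=0$. Similarly, arrival at $\sigma n$ forces $\theta=\pi$. The possible arrivals are therefore as follows.

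- In $\Delta$, direction $0$ arrives once, at $n$. Every other direction arrives once, at $a$. The face $\sigma\Delta$ is symmetric.
- In $\Delta_0$, direction $0$ arrives once, at $n$, and direction $\pi$ arrives once, at $\sigma n$. Every other direction arrives once, at $a$.

No face has two such rays in one direction, which is a contradiction.

**Step 4: the poles.** The zeros of $\eta$ now have total order 4, so its poles have total order 6. The pole at $a'$ has even order.

The disc $\Delta$ contains a pole, since otherwise $\operatorname{Im}s$ would be a nonconstant harmonic function with constant boundary values. Since $\oint_{\partial\Delta}\eta=0$, its poles have total order at least 2. The same holds for $\sigma\Delta$. So $a'$ is a double pole, with zero residue by symmetry. The disc $\Delta$ contains either two simple poles or one double pole without residue.

We exclude the first possibility. On $\Delta_0$ the function $s$ is single-valued. Normalised by $s(a)=0$, it has boundary values in $[-R,R]$, with $s(n)=-R$. Along a straight path entering $\Delta_0$ from $n$ in a direction $\theta\ne0$, the value of $s$ never returns to $[-R,R]$. Such a path never reaches $a$. By Proposition 4, no straight path from $n$ in a direction $\theta\ne0$ reaches $a$.

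Suppose $\Delta$ contains two simple poles. Gluing its two edges gives a flat cylinder $\mathbb C/\varpi\mathbb Z$, where we may take $\operatorname{Re}\varpi\ge0$. The edges become an embedded slit from $n=0$ to $a=R$. The open segment from $0$ to $R-\varpi$ misses all translates of the slit. It is a straight path in $\Delta$ from $n$ to $a$ with $\theta\neq0$, which is a contradiction.

So $\eta=dA$, where $A$ is an odd rational function with three simple poles and a triple zero at $a$. Placing $a$ at $0$ and the poles at $\pm1,\infty$ gives the sporadic curve. ∎

## 7. Proof of Theorem D

Let $\mathcal M$ be the irreducible variety of triples $(x,p,q)$ satisfying the following conditions.

- The function $x$ has degree $r$ and has $2r-2$ distinct finite critical points, with finite critical values.
- The polynomials $p,q$ have degree at most $r'$, and $y=p/q$.
- Neither $q$ nor $y'$ vanishes at a critical point of $x$.

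Put $F=\sum_{g\ge1}\hbar^{2g}\omega_{g,1}/dz$. By (2), its expansion coefficients at $z=\infty$ are regular functions on $\mathcal M$.

Let $\mathcal M_N$ be the set where the series $\hbar^iz^j\partial_z^kF$, for $0\le i,j,k\le N$, are linearly dependent over $\mathbb C$. This is a rank condition, so $\mathcal M_N$ is Zariski closed. The curves with a 1-point recursion form $\bigcup_N\mathcal M_N$. It suffices to show that $\mathcal M_N\ne\mathcal M$. We do so by a cusp limit of the kind studied in [EO].

Fix $x=z^2+x_3z^3+\cdots$ as above. For a generic constant $c$, put
$$y=\frac{z^2-\varepsilon^2z}{1+cz}.$$
This gives a point of $\mathcal M$ for small $\varepsilon\ne0$. At $\varepsilon=0$, all critical points other than $0$ remain Airy points. Near $0$, put $z=\varepsilon w$. As $\varepsilon\to0$, the involution tends to $w\mapsto-w$, and
$$\varepsilon^{-5}\eta\to\eta^*=-4w^2\big(1+(c+x_3)w^2\big)dw .$$
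Let $\omega^*_{g,n}$ be the differentials of the curve $x=w^2$, $\omega=\eta^*/2$. This curve has nodes, and $\eta^*$ has only one pole. By Theorem C it has no 1-point recursion.

Call an argument *inner* if it stays in a compact subset of a small punctured disc around $w=0$; we then use the coordinate $w$. Call it *outer* if it stays in such a subset around another critical point; we then use $z$. We claim that for $2g-2+n>0$, the form $\varepsilon^{5(2g-2+n)}\omega_{g,n}$ is bounded for all inner and outer arguments, and tends to $\omega^*_{g,n}$ when all arguments are inner.

To prove this, write each $\mathcal P_a$ in (2) as a Cauchy integral over a smaller circle. The Cauchy kernel and $B$ are bounded on these contours. The factor $1/\eta$ has order $\varepsilon^{-5}$ on the inner circle and is bounded on the others. Boundedness follows by induction. After rescaling, the outer circles contribute $O(\varepsilon^5)$. For inner arguments, the inner circle involves only inner arguments and converges to the recursion for $\omega^*_{g,n}$. This proves the claim.

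Now suppose $\mathcal M_N=\mathcal M$. Rescaling $z$ and $\hbar$ preserves the bound $N$. So, for each small $\varepsilon\neq0$, the series
$$\sum_{g\ge1}\hbar^{2g}\varepsilon^{10g-5}\,\omega_{g,1}/dw$$
is killed by a nonzero linear combination of the operators $\hbar^iw^j\partial_w^k$ with $i,j,k\le N$. Normalise the coefficient vector to length one and pass to a convergent subsequence. The limiting nonzero operator kills $\sum_{g\ge1}\hbar^{2g}\omega^*_{g,1}/dw$. This contradicts Theorem C. ∎
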